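# G₂ and the rolling ball from one quaternion identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez and Huerta proved that the trajectories of a spinorial ball rolling on a projective plane are the two-dimensional null subalgebras of the split octonions exactly when the ratio of radii is 1:3. Split $G_2$ therefore acts on this system. We derive the whole theorem from one identity, which expresses the octonion product of two configurations as their failure to satisfy the 1:3 rolling law. We also strengthen the "only if" part by rolling the ball around a rhombus, and give short proofs of Baez and Huerta's theorems on rolling distance and null triples.

## 1. The theorem

We use the definitions of Baez and Huerta [BH]. Identify $\mathbb R^3$ with the imaginary quaternions $\operatorname{Im}\mathbb H$. Let $S^2\subset\operatorname{Im}\mathbb H$ and $S^3\subset\mathbb H$ be the unit spheres.

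**Rolling.** A unit ball that rolls through the angle $t$ along a great circle of a fixed ball of radius $R>0$ turns through the angle $(R+1)t$. Put $\kappa=(R+1)/2$. The *rolling geometry* $M_R$ has point set $\mathbb{RP}^2\times S^3$. Its lines are the trajectories

$$
L_R(u,w,q)=\{([e^{tw}u],\ e^{\kappa tw}q):t\in\mathbb R\},
\qquad u,w\in S^2,\quad u\perp w,\quad q\in S^3 .
$$

Here $e^{tw}u$ runs around the great circle with axis $w$, and $[u]=\{\pm u\}$.

**Split octonions.** These form the algebra $\mathbb O'=\mathbb H\oplus\mathbb H$ with product

$$
(a,b)(c,d)=(ac+d\bar b,\ \bar a d+cb). \tag{1}
$$

Its automorphism group is $G_2'$, the split real form of $G_2$. Put $\operatorname{Re}(a,b)=\operatorname{Re}a$ and $Q(a,b)=|a|^2-|b|^2$. Let $x\cdot y$ be the symmetric bilinear form with $x\cdot x=Q(x)$.

Let $\mathbb I=\operatorname{Im}\mathbb H\oplus\mathbb H$, let $C=\{x\in\mathbb I:Q(x)=0\}$, and let $PC$ be the projectivization of $C$. A *null subspace* is a linear subspace contained in $C$. A *null subalgebra* is a linear subspace of $\mathbb O'$ on which the product vanishes.

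Formula (1) gives $(a,b)^2=(a^2+|b|^2,\ 2(\operatorname{Re}a)b)$. Hence $x^2=0$ if and only if $x\in C$. So null subalgebras are null subspaces, and the points of $PC$ are the one-dimensional null subalgebras. On $\mathbb I$ we have $x^2=-Q(x)$. Polarizing this, and taking real parts in (1), gives

$$
xy+yx=-2\,x\cdot y=2\operatorname{Re}(xy)\qquad(x,y\in\mathbb I). \tag{2}
$$

For $u\in S^2$ and $q\in S^3$, put $X(u,q)=(u,uq)\in C$. Each point of $PC$ is spanned by a vector $(a,b)$ with $|a|=|b|=1$, unique up to sign. Therefore

$$
([u],q)\longmapsto\langle X(u,q)\rangle \tag{3}
$$

is a diffeomorphism $\mathbb{RP}^2\times S^3\to PC$. We use it to identify the two spaces.

**Theorem 1** ([BH, Theorems 4 and 5, Corollary 6]).

1. *The lines of $M_R$ are projectivizations of two-dimensional null subspaces if and only if $R=3$.*
2. *The lines of $M_3$ are exactly the projectivizations of the two-dimensional null subalgebras.*
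3. *The group $G_2'$ acts on $M_3$, taking lines to lines.*

## 2. Previous work and what is new

The exceptional symmetry at ratio 1:3 was found by Bryant, building on Cartan; see [BM]. Zelenko [Z] singled out the ratio by a curvature computation. Bor and Montgomery [BM] constructed the action from the root system and from the split octonions. Erickson [E] recently gave a kinematic explanation of the ratio, using Tanaka prolongation and the root diagram. The geometry of null subalgebras is the split Cayley hexagon of Tits [T].

The shortest earlier arguments I know are quaternionic. Agrachev [A] differentiates a map from a twistor model of the configuration space, and matches the rolling distribution at $R=3$ with the distribution defined by zero divisors. Musso [M, §1] gives a recent version of this comparison. These are statements about tangent planes, and a further step is needed to identify the trajectories.

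Baez and Huerta treat the trajectories themselves, in five computations:

- they parametrize a trajectory in $PC$;
- they compute dot products along it;
- they expand it trigonometrically to see that it is planar when $R=3$;
- they multiply two vectors spanning that plane;
- they put an arbitrary null subalgebra in normal form and multiply again.

**The new proof** (§3) replaces all five by the two-line computation of identity (4). Its real part forces $R=3$, and its vanishing is the rolling law for $R=3$. The planarity of trajectories then needs no calculation. The proof uses only §1 and quaternion arithmetic.

Equivalent formulas for the annihilator of a null vector appear in [A, §3] and [BH, Proposition 7], in both cases after the rolling theorem has been proved. The observation here is that the equation $xy=0$, written in the coordinates (3), already is the integrated rolling law.

Sections 4–6 are complements and are not needed for Theorem 1.

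- Section 4 recovers the description of rolling distance in [BH, Theorem 10].
- Section 5 proves a stronger "only if" statement, independent of the identification (3). I have not seen it in the literature.
- Section 6 proves that $G_2'$ acts simply transitively on null triples [BH, Theorem 13]. It avoids the long computation of the multiplication table of a general triple [BH, Theorem 12], which becomes a corollary.

I do not treat the local symmetry algebra of the rolling distribution, or the application to geometric quantization in [BH, §§8–9].

## 3. Proof of Theorem 1

**Lemma.** *Let $u,w\in S^2$ be orthogonal, let $\zeta=e^{tw}$, and let $q,h\in S^3$. Then*

$$
X(u,q)\,X(\zeta u,hq)=(u\varepsilon u^{-1},\ \varepsilon q),
\qquad\text{where }\ \varepsilon=\zeta^{-1}h-\zeta . \tag{4}
$$

*In particular, the product vanishes if and only if $h=\zeta^2$. The two factors are orthogonal if and only if $\operatorname{Re}\varepsilon=0$.*

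*Proof.* Since $u$ and $w$ anticommute, $u\zeta=\zeta^{-1}u$. Also $u^2=-1$. By (1),

$$
\begin{aligned}
(u,uq)(\zeta u,\zeta uhq)
&=(u\zeta u+\zeta uhu^{-1},\ \ u^{-1}\zeta uhq+\zeta u^2q)\\
&=\bigl(u(\zeta^{-1}h-\zeta)u^{-1},\ \ (\zeta^{-1}h-\zeta)q\bigr).
\end{aligned}
$$

The statement about orthogonality follows from (2). ∎

**The ratio must be 3.** Along $L_R(u,w,q)$ we have $h=e^{\kappa tw}$, so

$$
\operatorname{Re}\varepsilon=\cos((\kappa-1)t)-\cos t .
$$

If this line comes from a null subspace, then $\operatorname{Re}\varepsilon=0$ for all $t$, so $\kappa-1=\pm1$. As $\kappa>0$, we get $\kappa=2$, that is, $R=3$.

**Every two-dimensional null subalgebra $N$ gives a line of $M_3$.** The projection $(a,b)\mapsto a$ is injective on $N$, because $|a|=|b|$ there. Its image is a plane $w^\perp\subset\operatorname{Im}\mathbb H$, with $w\in S^2$. Take any $X(u,q)\in N$. The projectivization $PN$ consists of one point $([e^{tw}u],h_tq)$ over each point $[e^{tw}u]$ of $P(w^\perp)$. Products in $N$ vanish, so the Lemma gives $h_t=e^{2tw}$. Thus

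$$
PN=L_3(u,w,q). \tag{5}
$$

**Every line $L_3(u,w,q)$ arises in this way.** Put $x=X(u,q)$ and $y=X(wu,-q)$. The Lemma with $\zeta=w$ and $h=-1$ gives $xy=0$. Then $yx=0$ by (2), and $x^2=y^2=0$. So $x$ and $y$ span a null subalgebra $N$ that contains $X(u,q)$ and projects onto $w^\perp$. Now (5) applies.

This proves parts 1 and 2. Part 3 follows because automorphisms of $\mathbb O'$ permute the null subalgebras of each dimension. ∎

## 4. Rolling distance

From here on we use the following standard properties of the composition algebra $\mathbb O'$ [SV, Chapter 1].

- The associator $(rs)t-r(st)$ is alternating in $r,s,t$.
- Conjugation $\bar t=2\operatorname{Re}t-t$ reverses products.
- For $x\in\mathbb I$, left multiplication is skew: $(xs)\cdot t=-s\cdot(xt)$.

For $x,y\in\mathbb I$, put $x\times y=\frac12(xy-yx)=xy-\operatorname{Re}(xy)$. A *roll* is a move along one line.

**Proposition 2.** *Let $\langle x\rangle$ and $\langle y\rangle$ be points of $M_3$.*

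1. *They are at most one roll apart if and only if $xy=0$, or equivalently $x\times y=0$.*
2. *If both are collinear with $\langle m\rangle$, and no line contains all three points, then $xy$ is a nonzero multiple of $m$.*
3. *They are at most two rolls apart if and only if $x\cdot y=0$.*
4. *They are always at most three rolls apart.*

*Proof.* After rescaling, $x$ and $y$ have the form of the two factors in (4).

*Part 1.* The first equivalence follows from Theorem 1 and (2). The second holds because $x\times y$ has second component $\varepsilon q$.

*Part 2.* Take $m=X(u,q)$. By §3, the two lines through $\langle m\rangle$ are spanned by $m$ together with $X(v,-q)$ and $X(v',-q)$ respectively, where $v,v'\perp u$ and $v'\ne\pm v$. Since $m$ annihilates both subalgebras, $xy$ is a nonzero multiple of

$$
X(v,-q)\,X(v',-q)=\bigl(vv'-v'v,\ (vv'-v'v)q\bigr).
$$

Here $vv'-v'v=2\,v\times v'$ is a nonzero multiple of $u$.

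*Part 3.* If the points are at most two rolls apart, then $xy\in\mathbb I$ by parts 1 and 2, so $x\cdot y=0$. Conversely, suppose $x\cdot y=0$. By part 1 we may assume $m=xy\ne0$. Formula (4) shows that $m\in C$. Moreover $xm=x^2y=0$ and $my=xy^2=0$, so $\langle m\rangle$ is collinear with both points.

*Part 4.* Any line through $\langle x\rangle$ meets the projective hyperplane $P(y^\perp)$. Apply part 3 to a point of intersection. ∎

## 5. Why 3: rolling around a rhombus

Part 1 of Theorem 1 concerns the particular map (3). It leaves open whether another map could identify $M_7$, say, with the geometry of null subalgebras. Baez and Huerta's count of full turns also permits $R=7,11,\dots$, as they point out. The next theorem excludes these ratios.

A *quadrangle* is a cycle of four points in which consecutive points are collinear and no three points lie on a line.

**Theorem 3.** *For $R>1$, the geometry $M_R$ contains a quadrangle if and only if $R\ne3$. For $R>0$, it is isomorphic to $M_3$ as an abstract point–line geometry if and only if $R\in\{3,\frac13\}$.*

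The absence of quadrangles in the hexagon is classical [T], and closed rolling polygons at $R=3$ are studied in [BL]. The new part is the construction for the other ratios.

*Proof.* Suppose $\langle x\rangle$ and $\langle y\rangle$ are opposite vertices of a quadrangle in $M_3$. By part 2 of Proposition 2, both remaining vertices equal $\langle xy\rangle$, a contradiction.

Now let $R>1$ and $R\neq3$. Put $s=\pi/\kappa=2\pi/(R+1)$, so that $0<|\cos s|<1$. Rolling through the angle $s$ in *any* direction changes $q$ to $-q$. A spherical rhombus of side $s$ therefore lifts to a closed path.

Explicitly, choose $\alpha,\beta\in(-1,1)$ with $\alpha\beta=\cos s$, and put

$$
u_\pm=\alpha i\pm\sqrt{1-\alpha^2}\,j,\qquad
v_\pm=\beta i\pm\sqrt{1-\beta^2}\,k .
$$

Each of $u_+,u_-$ makes the angle $s$ with each of $v_+,v_-$. Hence consecutive points of the cycle

$$
([u_+],1),\quad([v_+],-1),\quad([u_-],1),\quad([v_-],-1)
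$$

are collinear. Since $\alpha,\beta\ne0$, any three of the four vectors are linearly independent. Every line lies over a great circle, so no line contains three of the points. This proves the first statement.

If $R=1$, every line through $([u],q)$ also contains $([u],-q)$. In $M_3$, two distinct points lie on at most one line, so $M_1\not\cong M_3$.

Finally, consider the involution $([u],q)\mapsto([q^{-1}uq],q^{-1})$, which exchanges the roles of the two balls. With $u'=q^{-1}uq$ and $w'=q^{-1}wq$, it sends

$$
([e^{tw}u],\ e^{\kappa tw}q)\longmapsto([e^{-Rtw'}u'],\ e^{-\kappa tw'}q^{-1}).
$$

Since $\kappa/R=(R^{-1}+1)/2$, it is an isomorphism $M_R\cong M_{1/R}$. This settles the case $R<1$. ∎

In geometric terms, the rhombus collapses in $\mathbb{RP}^2$ exactly when its side is a quarter of a great circle. That is the equation $2\pi/(R+1)=\pi/2$, or $R=3$.

## 6. Null triples

A *null triple* is a triple $(x,y,z)$ of pairwise orthogonal vectors in $C$ with $(x\times y)\cdot z=\frac12$. Orthogonality gives $x\times y=xy$.

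**Theorem 4** ([BH, Theorem 13]). *The group $G_2'$ acts simply transitively on null triples.*

The proof uses the classical model of spinors as the exterior algebra of a null subspace [C].

*Proof.* Automorphisms preserve $C=\{x:x^2=0\}$, its span $\mathbb I$, and, by (2), the dot product on $\mathbb I$. So they permute the null triples.

Let $T=(x,y,z)$ be a null triple. Every $s$ in its span satisfies $s(st)=s^2t=0$ for all $t\in\mathbb O'$. Hence the left multiplications by $x,y,z$ square to zero and anticommute. They make $\mathbb O'$ a left module over the exterior algebra $\Lambda$ on three generators $e_1,e_2,e_3$.

Let $\rho_T:\Lambda\to\mathbb O'$ be the module map with $\rho_T(1)=1$. It sends a basis of monomials to

$$
1,\quad x,\quad y,\quad z,\quad xy,\quad yz,\quad zx,\quad z(xy).
$$

By (2), their real parts are $1,0,0,0,0,0,0,-\frac12$, whatever $T$ is.

Every nonzero left ideal of $\Lambda$ contains $e_1e_2e_3$: multiply a nonzero element by the monomial complementary to one of its terms of lowest degree. Since $z(xy)\ne0$, the left ideal $\ker\rho_T$ is zero. Both spaces have dimension 8, so $\rho_T$ is bijective. In particular, $1,x,y,z$ generate $\mathbb O'$, and an automorphism fixing $T$ is the identity.

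Given a second null triple $T'$, put $g=\rho_{T'}\rho_T^{-1}$. This linear bijection fixes $1$ and sends $T$ to $T'$. It remains to show that it is multiplicative.

Let $*$ be the anti-automorphism of $\Lambda$ with $e_i^*=-e_i$. Skewness of left multiplication gives

$$
\rho_T(\alpha)\cdot\rho_T(\beta)=\operatorname{Re}\rho_T(\alpha^*\beta),
$$

which is independent of $T$. Thus $g$ is an isometry fixing $1$, and so it commutes with conjugation.

Let $A$ be the linear space of all $a\in\mathbb O'$ such that

$$
g(at)=g(a)g(t)\quad\text{and}\quad g(ta)=g(t)g(a)\qquad\text{for all }t .
$$

It contains $1,x,y,z$: the first equation holds because $g$ is a module map, and the second follows by conjugation. Since the associator is alternating,

$$
(ab)t=a(bt)+a(tb)-(at)b,\qquad t(ab)=(ta)b+(at)b-a(tb).
$$

The right-hand sides involve only multiplications by $a$ and by $b$, so $A$ is closed under products. Hence $A=\mathbb O'$ and $g\in G_2'$. ∎

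The multiplication table of an arbitrary null triple can now be read from one example. Put $\ell=(0,1)$, and put $a^\pm=(a,\pm a)$ for $a\in\operatorname{Im}\mathbb H$. With the usual dot and cross products of $\mathbb R^3$, formula (1) gives

$$
a^\pm c^\pm=2(a\times c)^\mp,\qquad
a^\pm c^\mp=-2(a\cdot c)(1\pm\ell),\qquad
\ell a^\pm=\pm a^\pm,\qquad \ell^2=1 .
$$

Thus $(x,y,z)=(i^+,j^+,\frac18k^+)$ is a null triple, with

$$
x\times y=2k^-,\qquad y\times z=\tfrac14i^-,\qquad z\times x=\tfrac14j^-,\qquad 2(x\times y)\times z=\ell .
$$

These seven vectors form a basis of $\mathbb I$, and the formulas above, together with (2), give all their dot and cross products. By Theorem 4, the same table holds for every null triple. This is [BH, Theorem 12].
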